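\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm,paralist}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qb}{\overline{\Q}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\sm}{{\,\smallsetminus\,}}
\newcommand{\et}{\mathit{et}}
\newcommand{\nr}{\mathit{nr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\rec}{\mathit{rec}}
\newcommand{\lang}{\longrightarrow}
\newcommand{\freeprod}{\mathop{\hbox{\Large$\ast$}}\limits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
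\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\title{\bf\boldmath On split primes and the $K(\pi,1)$-property for marked arithmetic curves of negative Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a number field, $p$ an odd prime number, and $k_S^T(p)$ the maximal $p$-extension of $k$ unramified outside a finite set $S$ and completely split at a finite set $T$. Schmidt proved that the associated marked arithmetic curve becomes a $K(\pi,1)$ for $p$ after a suitable enlargement of $S$. He asked whether this survives every further enlargement, and whether the set of completely split primes of $k_S^T(p)$ is finite. We treat both questions for curves of negative Euler characteristic. For these, the number of completely split primes is bounded in terms of $[k:\Q]$ alone, and there is a finite set $S_0$ such that \emph{every} finite set containing $S\cup S_0$ and disjoint from $T$ gives a $K(\pi,1)$, with a group of cohomological dimension~$2$ and with all decomposition groups as large as possible. Finiteness fails in Euler characteristic zero. The proofs rest on an inequality for the local degrees of an arbitrary Galois extension in which the number of independent $\Z_p$-extensions grows linearly.
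\end{abstract}

\section{Introduction}

Let $k$ be a number field with $r$ archimedean places, let $X=\Spec(\O_k)$, and let $p$ be an odd prime number. For disjoint finite sets $S$ and $T$ of nonarchimedean primes, $k_S^T(p)$ denotes the maximal $p$-extension of $k$ which is unramified outside $S$ and completely split at $T$. Its Galois group
\[
G_S^T(k)(p)=G(k_S^T(p)|k)
\]
is the pro-$p$ fundamental group of the marked curve $(X\sm S,T)$ of \cite{Sch}. This curve has the \emph{$K(\pi,1)$-property for $p$} if the natural maps
$H^i(G_S^T(k)(p),M)\to H^i_\et(X\sm S,T,M)$ are bijective for all $i$ and all discrete $p$-primary modules $M$. Write $S_p$ for the set of primes above $p$ and put
\[
d=\sum_{\p\in S\cap S_p}[k_\p:\Q_p],\qquad c=r+\#T .
\]
The Euler characteristic of $(X\sm S,T)$ with coefficients in $\F_p$ is $c-d$.

Building on Labute's mild groups \cite{La}, Schmidt \cite{Sch} showed that one can always obtain the $K(\pi,1)$-property by adding finitely many well chosen primes to $S$. He raised two questions. Do the conclusions of his theorem persist when arbitrary further primes are added (\cite{Sch}, 1.2)? And if $k_S^T(p)|k$ is infinite, is its set of completely split primes finite, or even equal to $T$ (\cite{Sch}, 8.2)? The two are linked, since only a completely split prime can destroy the $K(\pi,1)$-property. For $S\supset S_p$ and $T=\varnothing$, the cyclotomic $\Z_p$-extension rules out such primes. That extension is lost as soon as one point is marked or one prime above $p$ is left out of $S$.

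\medskip
In this paper we show that a negative Euler characteristic can take its place.

\begin{theorem}\label{stable}
Assume that $d>c$, and let $\M$ be a set of primes of Dirichlet density zero, disjoint from $S\cup T$. There is a finite set of primes $S_0$, disjoint from $S\cup T\cup\M$, such that for \emph{every} finite set $S'\supset S\cup S_0$ disjoint from $T$ the following holds, where $L=k_{S'}^T(p)$.

\medskip
\begin{compactitem}
\item[\rm(i)] The curve $(X\sm S',T)$ has the $K(\pi,1)$-property for $p$, and $G(L|k)$ has cohomological dimension $2$.\smallskip
\item[\rm(ii)] $L_\p=k_\p(p)$ for all $\p\in S'$, and $L_\p=k_\p^{\nr}(p)$ for all $\p\notin S'\cup T$. In particular, $T$ is exactly the set of primes which split completely in $L$.\smallskip
\item[\rm(iii)] For every finite $S''\supset S'$ disjoint from $T$, the inertia groups give an isomorphism of pro-$p$ groups
\[
\freeprod_{\p\in (S''\sm S')(L)} G\big(k_\p(p)|k_\p^{\nr}(p)\big)\ \stackrel{\sim}{\lang}\ G\big(k_{S''}^T(p)|L\big).
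\]
\end{compactitem}
\end{theorem}

Here $k_\p(p)$ and $k_\p^\nr(p)$ are the maximal and the maximal unramified $p$-extension of $k_\p$. The new input is the following statement, for which $S$ need not be enlarged.

\begin{theorem}\label{finite}
Assume that $d>c$. Then only finitely many primes of $k$ have a finite decomposition group in $k_S^T(p)$, and
\[
\sum_{\q\notin T}\frac{1}{[k_S^T(p)_\q:k_\q]}\ \le\ \frac{c^2}{d-c}\,,
\]
the sum being taken over nonarchimedean primes. In particular, at most $c^2/(d-c)$ primes outside $T$ split completely.
\end{theorem}

\begin{remarks}
1. The hypothesis $d>c$ is a real restriction. It forces $k$ to have a complex place, and for $S\supset S_p$ it says that $\#T$ is less than the number of complex places. We do not prove finiteness or stability in the tame case $S\cap S_p=\varnothing$, and we do not obtain the $K(\pi,1)$-property for the full group $G_S^T(k)$.

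\noindent
2. The strict inequality is needed in Theorem~\ref{finite}: there is a curve with $d=c$ for which $k_S^T(p)|k$ is infinite and infinitely many primes split completely (Example~\ref{exzero}). In the tame case, the set of completely split primes of an infinite extension $k_S^T(p)|k$ can be larger than $T$ (Example~\ref{extame}). So both parts of Schmidt's second question have a negative answer in general.

\noindent
3. Schmidt's theorem has two further conclusions. The free product of decomposition groups is stable under a stronger numerical hypothesis (Corollary~\ref{freeprod}). The surjectivity of the cup product is never stable together with the $K(\pi,1)$-property (Proposition~\ref{cup}).
\end{remarks}

Theorem~\ref{finite} is a special case of an inequality for arbitrary Galois extensions. These need not be pro-$p$ or finitely ramified. Homomorphisms of profinite groups are always continuous, and $1/\infty=0$.

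\begin{theorem}\label{basic}
Let $L|k$ be a Galois extension of a number field and let $p$ be any prime number. Let $\Sigma\subset S_p$ contain every prime above $p$ with infinite inertia group in $L|k$, and put $d=\sum_{\p\in\Sigma}[k_\p:\Q_p]$. Assume that there is a real number $b>0$ with
\begin{equation}\label{growth}
\dim_{\Q_p}\Hom\big(G(L|K),\Q_p\big)\ \ge\ b\,[K:k]
\end{equation}
for all finite Galois subextensions $K|k$ of $L|k$. Then only finitely many places of $k$ have finite local degree in $L$, and
\[
\sum_{v}\frac{1}{[L_v:k_v]}\ \le\ \frac{d^2}{b}-d,
\]
where $v$ runs through all places of $k$, including the archimedean ones.
\end{theorem}

This should be compared with the inequalities of Ihara \cite{Ih} and Tsfasman--Vl\u{a}du\c{t} \cite{TV} for extensions of bounded root discriminant. There a prime carries a weight which decays with its norm, and Hajir, Maire and Ramakrishna \cite{HMR} have shown that infinitely many primes can then split completely. In Theorem~\ref{basic} the weight does not depend on the norm. Completely split primes in the absence of any restriction on ramification are studied by Wingberg \cite{Wi}. For the cohomological dimension in the mixed case see Maire \cite{Ma} and Schmidt \cite{Sch2}, and for examples of analytic groups $G_S^T(k)(p)$ see Lim and Maire \cite{LM}.

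The idea of limiting the split primes of a $\Z_p$-extension by Waldschmidt's transcendence theorem \cite{Wa} is due to Emsalem \cite{Em}; see also Jaulent \cite{Ja}. A single $\Z_p$-extension cannot give finiteness, because infinitely many primes of higher degree may split in it, as they do in anticyclotomic extensions. (Non-abelian examples of this kind are in \cite{HM}.) Our task is to remove this phenomenon. We first descend to a base field over which the $\Z_p$-extensions inside $L$ have no common symmetry coming from $G(\Qb|\Q)$. We then apply the transcendence theorem to a single simple factor of a group algebra, attached to a generic character of large order. On this factor we can control all multiplicative relations between conjugates of the relevant units.

\smallskip
According to \cite{VP}, a proof of the $p$-adic Schanuel conjecture was announced by OpenAI in December 2026. I have not seen that proof, and nothing below depends on it. One expects it to improve the bound in Theorem~\ref{basic} to $d-b$, and hence the bound in Theorem~\ref{finite} to $0$. We use only class field theory, the theorem of Waldschmidt and Masser, and the results of \cite{Sch} recalled in Section~\ref{proofsec}.

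\section{Homomorphisms and logarithms}\label{logsec}

We fix an embedding $\Qb\subset\Qb_p$ and regard all algebraic extensions of $\Q$ as subfields of $\Qb$. We write $G_K=G(\Qb|K)$ and $\Gamma=G_\Q$. The $p$-adic logarithm $\log_p:\Qb_p^\times\to\Qb_p$ is normalized by $\log_p p=0$. Thus $\log_p y=0$ if and only if $y^j=p^i$ for some integers $i$ and $j\ge1$.

For a field $\Omega$ of characteristic zero, let $C(\Omega)$ be the space of locally constant functions $\Gamma\to\Omega$. The group $\Gamma$ acts on it by
\[
(\gamma a)(x)=a(x\gamma).
\]
This is the action meant unless we speak of \emph{left translations}, the operators $a\mapsto a(\gamma^{-1}\,\cdot\,)$, which commute with it. For a number field $K$, the invariants $C(\Omega)^{G_K}$ are the functions on the set $\Gamma/G_K$ of embeddings $K\to\Qb$. Each such embedding induces a prime of $K$ above $p$.

Let $\varphi\in\Hom(G_K,\Q_p)$. Via the reciprocity map, $\varphi$ defines a homomorphism on $(\O_K\otimes\Z_p)^\times$. This is the composite of the logarithm with a $\Q_p$-linear form on $K\otimes\Q_p$. Hence there is a unique $a_\varphi\in C(\Qb_p)^{G_K}$ with
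\[
\varphi(\rec(u))=\sum_{\sigma\in\Gamma/G_K}a_\varphi(\sigma)\log_p\sigma(u)
\qquad\text{for all }u\in(\O_K\otimes\Z_p)^\times .
\]
For $\gamma\in\Gamma$ we define $\gamma\varphi\in\Hom(G_{\gamma K},\Q_p)$ by $(\gamma\varphi)(g)=\varphi(\gamma^{-1}g\gamma)$. We use the same notation for characters of finite order.

\begin{lemma}\label{functions}
The rule $\varphi\mapsto a_\varphi$ induces an injection
\[
\Hom(G_K,\Q_p)\otimes_{\Q_p}\Qb_p\lang C(\Qb_p)^{G_K}.
\]
The function $a_\varphi$ does not change when $\varphi$ is restricted to an open subgroup, and $a_{\gamma\varphi}=\gamma a_\varphi$ for $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
A homomorphism to $\Q_p$ kills the local units at each prime not above $p$, and the multiplicative group at each archimedean place. Injectivity therefore follows from the finiteness of the class number. Restriction to $G_{K'}$ corresponds to composition with the norm $N_{K'|K}$, and $\log_p\sigma(N_{K'|K}u)$ is the sum of the $\log_p\sigma'(u)$ over the extensions $\sigma'$ of $\sigma$ to $K'$. This gives the second assertion. The third follows from $(\gamma\varphi)(\rec(u))=\varphi(\rec(\gamma^{-1}u))$.
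\end{proof}

From here to the end of Section~\ref{ineqsec} we keep the notation and hypotheses of Theorem~\ref{basic}. A \emph{layer} is a finite Galois subextension of $L|k$. For a layer $K$ we put
\[
\cH_K=\Hom\big(G(L|K),\Q_p\big)\otimes_{\Q_p}\Qb_p\subset C(\Qb_p),\qquad \cH=\bigcup_K\cH_K .
\]
These spaces are stable under $G_k$. Restriction and corestriction show that $\cH^{G_K}=\cH_K$.

Let $\cA_K\subset C(\Q)^{G_K}$ be the space of functions supported on those $x\in\Gamma$ for which $x|_k$ induces a prime in $\Sigma$. These $x$ form a union of $d$ cosets $xG_k$, so $\cA_K$ is a free $\Q[G(K|k)]$-module of rank $d$. A homomorphism to $\Q_p$ kills every finite inertia group. Consequently
\begin{equation}\label{support}
\cH_K\subset\cA_K\otimes\Qb_p ,
\end{equation}
and in particular $b\le d$.

\begin{lemma}\label{orth}
Let $V$ be a finite set of places of $k$ which have finite local degree in $L$, containing the archimedean places. Let $K$ be a layer and let $u\in K^\times$ be a unit at all primes not above $V$. Then
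\[
\sum_{\sigma\in\Gamma/G_K}a(\sigma)\log_p\sigma(u)=0\qquad\text{for all }a\in\cH_K .
\]
\end{lemma}

\begin{proof}
We may assume $a=a_\varphi$. Let $\varphi_w:K_w^\times\to\Q_p$ be the local components of $\varphi$. By the reciprocity law, $\sum_w\varphi_w(u)=0$.

If $w$ lies above $V$, its decomposition group in $L|K$ is finite, so $\varphi_w=0$. If such a $w$ divides $p$, then also $a(\sigma)=0$ for all $\sigma$ inducing $w$. If $w$ does not lie above $V$, then $u$ is a unit at $w$. In this case $\varphi_w(u)=0$ for $w\nmid p$, while for $w\mid p$ the value $\varphi_w(u)$ is the sum of the terms $a(\sigma)\log_p\sigma(u)$ with $\sigma$ inducing $w$. Adding up, we obtain the result.
\end{proof}

We shall need the following towers. For a layer $K$, the module
\[
\Lambda_K=\Hom\big(G(L|K),\Z_p\big)
\]
is free of finite rank $s$ over $\Z_p$, and $s\geq 1$ by \eqref{growth}. The evaluation map $G(L|K)\to\Hom(\Lambda_K,\Z_p)$ is surjective, since an element of $\Lambda_K$ with values in $p\Z_p$ lies in $p\Lambda_K$. Let $K_m$ be the fixed field of the common kernel of all $\varphi\bmod p^m$, $\varphi\in\Lambda_K$. Then $K_m$ is a layer and $G(K_m|K)\cong(\Z/p^m\Z)^s$. The complex characters of this group are
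\[
\chi_\varphi=\exp(2\pi i\varphi/p^m),\qquad \varphi\in\Lambda_K/p^m\Lambda_K .
\]

\section{Descent to a smaller base field}

Let $H\subset\Gamma$ be the group of all elements which fix $\cH$ pointwise. It is closed, contains $G_L$, and is normalized by $G_k$. It need not lie in $G_k$.

\begin{definition}
We call $L|k$ \emph{reduced} if $H=G_L$.
\end{definition}

\begin{proposition}\label{descent}
It suffices to prove Theorem~\ref{basic} for reduced extensions.
\end{proposition}

\begin{proof}
We first show that for each layer $K$, every $\varphi\in\Lambda_K$ vanishes on $H\cap G_K$. Suppose that $\varphi(h)\neq0$ with $h\in H\cap G_K$. Then the order $o_m$ of $h$ in $G(K_m|K)$ tends to infinity with $m$. The elements of $\cH_{K_m}$ are functions on $\Gamma/\langle h\rangle G_{K_m}$, so $\dim\cH_{K_m}\le[K_m:\Q]/o_m$. For large $m$ this contradicts \eqref{growth}.

Let $L_0\subset L$ be the fixed field of $H$, and let $k_0=k\cap L_0$ be the fixed field of the open subgroup $G_kH$. Then $L_0|k_0$ is Galois, and restriction $G(L|k)\to G(L_0|k_0)$ is surjective. For a layer $K$ we have
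\[
G(L_0|K\cap L_0)=G_K/(H\cap G_K).
\]
By the first paragraph and Lemma~\ref{functions}, the space $\cH_K$ is therefore equal to the corresponding space for the layer $K\cap L_0$ of $L_0|k_0$. Every layer $K'$ of $L_0|k_0$ arises in this way from $K=K'k$, and then $[K:k]=[K':k_0]$. It follows that $L_0|k_0$ satisfies \eqref{growth} with the same $b$ and has the same space $\cH$. In particular, it is reduced.

Put $n=[k:k_0]$. Let $\Sigma_0$ be the set of primes of $k_0$ above $p$ with infinite inertia group in $L_0$, and let $d_0$ be the sum of their degrees over $\Q_p$. All primes of $k$ above $\Sigma_0$ lie in $\Sigma$, so $nd_0\le d$. Moreover, $b\le d_0$ by \eqref{support}. For a place $v$ of $k$ above the place $v_0$ of $k_0$ we have
\[
[L_v:k_v]\,[k_v:k_{0,v_0}]\ \ge\ [L_{0,v_0}:k_{0,v_0}].
\]
So the finiteness statement for $L_0|k_0$ implies that for $L|k$. Since the degrees $[k_v:k_{0,v_0}]$ for $v\mid v_0$ add up to $n$, the inequality for $L_0|k_0$ gives
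\[
\sum_v\frac1{[L_v:k_v]}\le n\sum_{v_0}\frac1{[L_{0,v_0}:k_{0,v_0}]}
\le nd_0\Big(\frac{d_0}{b}-1\Big)\le d\Big(\frac db-1\Big).\qedhere
\]
\end{proof}

In an anticyclotomic extension, complex conjugation acts on the homomorphisms to $\Q_p$ as $-1$. The next lemma excludes symmetries of this kind as well.

\begin{lemma}\label{goodlayer}
If $L|k$ is reduced, there is a layer $K$ with the following properties.

\smallskip
\begin{compactitem}
\item[\rm(i)] No $\gamma\in\Gamma\sm G_k$ acts on $\cH_K$ as multiplication by a scalar.
\item[\rm(ii)] The group $G(K|k)$ acts faithfully on $\cH_K$.
\end{compactitem}
\end{lemma}

\begin{proof}
For a layer $K$, let $P_K$ be the group of those $\gamma\in\Gamma$ for which there is a scalar $\lambda$ with $\gamma a=\lambda a$ for all $a\in\cH_K$. It contains $G_K$, so it is open and closed, and it decreases as $K$ grows.

Let $\gamma\in\bigcap_KP_K$. Since $\cH_k\neq0$, the element $\gamma$ acts on all of $\cH$ by one scalar. For $g\in G_k$, the commutator $\gamma^{-1}g\gamma g^{-1}$ then acts trivially on $\cH$ and therefore lies in $G_L$. Hence $\varphi(\gamma^{-1}g\gamma)=\varphi(g)$ for every layer $K$, every $\varphi\in\Lambda_K$ and every $g\in G_K$. By Lemma~\ref{functions}, $\gamma$ fixes $\cH$ pointwise. Thus $\bigcap_KP_K=G_L\subset G_k$.

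As $\Gamma\sm G_k$ is compact, there is a layer $K'$ with $P_{K'}\subset G_k$. Let $K\subset K'$ be the fixed field of the kernel of the action of $G(K'|k)$ on $\cH_{K'}$. Then $\cH_K=\cH^{G_K}=\cH_{K'}$, and $K$ has both properties.
\end{proof}

\section{Generic characters}\label{gensec}

Assume that $L|k$ is reduced, and fix a layer $K$ as in Lemma~\ref{goodlayer}. We also fix an open normal subgroup $N$ of $\Gamma$ contained in $G_K$. Characters of $G(K_m|K)$ are viewed as characters of $G_K$.

\begin{definition}\label{generic}
A nontrivial character $\chi$ of $G(K_m|K)$ is \emph{generic} if

\smallskip
\begin{compactitem}
\item[(a)] for $\gamma\in\Gamma\sm G_k$, the character $\gamma(\chi|_N)$ is not a power of $\chi|_N$, and
\item[(b)] for $g\in G_k\sm G_K$ we have $g\chi\neq\chi$.
\end{compactitem}
\end{definition}

\begin{lemma}\label{most}
The proportion of generic characters among all characters of $G(K_m|K)$ tends to $1$ as $m\to\infty$.
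\end{lemma}

\begin{proof}
The conditions depend only on the classes of $\gamma$ and $g$ modulo $N$, so they are finite in number. We treat them one at a time.

The $\Z_p$-module $\Lambda'=\Hom(N,\Z_p)$ is free of finite rank, carries an action of $\Gamma$, and contains $\Lambda_K$ by restriction. For $\gamma\notin G_k$, consider the quadratic map
\[
Q:\Lambda_K\lang{\textstyle\bigwedge^2}\Lambda',\qquad \varphi\longmapsto\varphi\wedge\gamma\varphi .
\]
If $Q$ vanished identically, every nonzero $\varphi$ would be an eigenvector of $\gamma$, and $\gamma$ would act on $\cH_K$ by a scalar. So $Q\ne0$ by Lemma~\ref{goodlayer}\,(i), and the zero set of $Q$ has Haar measure zero in $\Lambda_K$. If $\chi_\varphi$ violates (a) for $\gamma$, then $\gamma\varphi\equiv j\varphi\bmod p^m\Lambda'$ for some integer $j$, and so $Q(\varphi)\equiv0\bmod p^m$. The subsets of $\Lambda_K$ defined by this last congruence decrease to the zero set of $Q$. Hence their measures tend to zero.

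For (b) we argue in the same way with the linear map $\varphi\mapsto g\varphi-\varphi$, which is nonzero by Lemma~\ref{goodlayer}\,(ii). Finally, the trivial character is one of $p^{ms}$ characters, where $s\ge1$.
\end{proof}

Put $\Delta=G(K_m|k)$. The group $G(K|k)\times(\Z/p^m\Z)^\times$ acts on the characters of $G(K_m|K)$ by conjugation and by powers, and it preserves genericity. For an orbit $O$, let $e_O$ be the sum of the idempotents of the characters in $O$. This is a central idempotent of $\Q[\Delta]$. We set
\[
R_O=e_O\,\Q[\Delta],\qquad\text{so that}\quad \dim_\Q R_O=\#O\cdot[K:k].
\]
Suppose that $O$ is generic. By (b), the representations of $\Delta$ induced from the $\chi\in O$ are irreducible. They are all the irreducible representations of $R_O\otimes\C$, and they are Galois conjugate to one another. Hence \emph{$R_O$ is a simple $\Q$-algebra}.

\begin{lemma}\label{orbit}
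Let $0<\eta<b$. For large $m$ there is a generic orbit $O$ with
\[
\dim_{\Qb_p}e_O\cH_{K_m}\ge(b-\eta)\dim_\Q R_O .
\]
\end{lemma}

\begin{proof}
The dimensions of the spaces $e_O\cH_{K_m}$ add up to at least $b\,\#\Delta$. By \eqref{support} we have $\dim e_O\cH_{K_m}\le d\dim R_O$ for every $O$. So by Lemma~\ref{most}, the non-generic orbits contribute at most $\eta\,\#\Delta$ once $m$ is large. The claim follows because $\sum_O\dim R_O=\#\Delta$.
\end{proof}

We now fix $m$ and a generic orbit $O$, and write $e=e_O$, $R=R_O$ and $U=G_{K_m}$. Let $F=C(\R)^U$ be the space of real functions on $\Gamma/U$. Condition (a) is used through the following fact.

\begin{proposition}\label{commutant}
Every endomorphism of $eF$ which commutes with all left translations is given by an element of $R\otimes\R$.
\end{proposition}

\begin{proof}
Let $e_U:C(\R)\to F$ be the operator which averages over $U$. The endomorphisms of $F$ commuting with left translations are spanned by the double coset operators $f\mapsto e_U(\gamma f)$, $\gamma\in\Gamma$. So those of $eF$ are spanned by the operators
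\[
\theta_\gamma:eF\lang eF,\qquad f\longmapsto e\,e_U(\gamma f).
\]
For $\gamma\in G_k$, the operator $\theta_\gamma$ is given by an element of $R$. We show that $\theta_\gamma=0$ for $\gamma\notin G_k$, and for this we may extend scalars to $\C$.

The space $eF\otimes\C$ is spanned by eigenvectors of $N$ whose characters are the $\chi|_N$ with $\chi\in O$. Let $f$ be such an eigenvector, with character $\chi|_N$. Then $\gamma f$ has character $\gamma(\chi|_N)$. The operator $e\,e_U$ commutes with $G_k$, and hence with $N$. So if $\theta_\gamma f\neq0$, then $\gamma(\chi|_N)=(g\chi^j)|_N$ for some $g\in G_k$ and some integer $j$. As $g^{-1}\gamma\notin G_k$, this contradicts Definition~\ref{generic}\,(a).
\end{proof}

\section{Proof of Theorem~\ref{basic}}\label{ineqsec}

We use the $p$-adic theorem of Waldschmidt and Masser in the following form. It goes back to \cite{Wa}; for this formulation, and a proof in the $p$-adic case, see \cite{Da}, \S5.

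\begin{theorem}[Waldschmidt--Masser]\label{WM}
Let $A_0$ and $B_0$ be $\Q$-vector spaces of finite dimensions $\alpha,\beta\ge1$, and let $A_0\times B_0\to\log_p(\Qb^\times)\subset\Qb_p$ be a $\Q$-bilinear pairing. Assume that its matrix has rank less than $\alpha\beta/(\alpha+\beta)$ over $\Qb_p$. Then there are mutually orthogonal $\Q$-subspaces $A\subset A_0$ and $B\subset B_0$ with
\[
\frac{\dim A}{\alpha}+\frac{\dim B}{\beta}>1 .
\]
\end{theorem}

By Proposition~\ref{descent} we may assume that $L|k$ is reduced, and we keep the notation of Section~\ref{gensec}. Let $V$ be any finite set of places of $k$ with finite local degree in $L$ which contains the archimedean places. Put
\[
\tau=\sum_{v\in V}\frac1{[K_v:k_v]}\,.
\]
Note that the layer $K$ was chosen independently of $V$. Let $E$ be the tensor product with $\Q$ of the group of elements of $K_m^\times$ which are units at all primes not above $V$, and let $\cA=\cA_{K_m}$. We shall apply Theorem~\ref{WM} to the pairing
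\begin{equation}\label{pairing}
e\cA\times eE\lang\log_p(\Qb^\times),\qquad \langle a,u\rangle=\sum_{\sigma\in\Gamma/U}a(\sigma)\log_p\sigma(u).
\end{equation}

\begin{lemma}\label{dims}
We have $\dim e\cA=d\dim R$ and $\dim eE=\tau\dim R$.
\end{lemma}

\begin{proof}
The first formula holds because $\cA$ is free of rank $d$ over $\Q[\Delta]$.

For $v\in V$, let $D_v\subset\Delta$ be a decomposition group. It is the image of a finite subgroup of $G(L|k)$. An element of finite order in $G(L|K)$ is killed by all $\varphi\in\Lambda_K$, so it acts trivially on $K_m$. Hence $D_v\cap G(K_m|K)=1$ and $\#D_v=[K_v:k_v]$.

By Dirichlet's unit theorem, $E\oplus\Q\cong\bigoplus_{v\in V}\Q[\Delta/D_v]$, and $e$ kills the trivial summand $\Q$. Let $e_v$ be the idempotent which averages over $D_v$. The dimension of $e\,\Q[\Delta/D_v]\cong\Q[\Delta]\,ee_v$ is $\#\Delta$ times the coefficient of $1$ in the idempotent $ee_v$. Since $e$ is supported on $G(K_m|K)$, this coefficient is the coefficient of $1$ in $e$, divided by $\#D_v$. So the dimension equals $\dim R/\#D_v$, which gives the second formula.
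\end{proof}

\begin{proposition}\label{noblock}
If the $\Q$-subspaces $A\subset e\cA$ and $B\subset eE$ are orthogonal under \eqref{pairing}, then
\[
\frac{\dim A}{\dim e\cA}+\frac{\dim B}{\dim eE}\le1 .
\]
\end{proposition}

\begin{proof}
Let $a\in A$ have integer values, and let $u\in K_m^\times$ represent an element of $B$. Then $y=\prod_\sigma\sigma(u)^{a(\sigma)}$ satisfies $\log_py=0$, so $y^j=p^i$ for some $i$ and $j\ge1$. Since $a=ea$ and $e$ has augmentation zero, we have $\sum_\sigma a(\sigma)=0$. Therefore the norm of $y$ from the Galois closure of $K_m$ down to $\Q$ is $1$. This forces $i=0$, so $y$ is a root of unity.

For an absolute value $w$ on $\Qb$ extending one of the standard absolute values of $\Q$, and for $u\in E$, we define $f_{u,w}\in F$ by
\[
f_{u,w}(x)=\ln|x(u)|_w .
\]
The map $u\mapsto f_{u,w}$ is $\Delta$-equivariant, and we extend it linearly to $E\otimes\R$. By Dirichlet's unit theorem, an element $u\in E\otimes\R$ with $f_{u,w}=0$ for all $w$ is zero.

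Let $W\subset eF$ be the real span of the $f_{u,w}$ for all $u\in B$ and all $w$. It is stable under left translations, which merely permute the $w$. The equations $\ln|y|_w=0$ say that $A$ is orthogonal to $W$ for the standard scalar product of functions on $\Gamma/U$.

The orthogonal projection of $eF$ onto $W$ commutes with left translations. By Proposition~\ref{commutant} it is given by an element $\varepsilon\in R\otimes\R$. This element is idempotent, because $R\otimes\R$ acts faithfully on $eF$. We have $\varepsilon A=0$. For $u\in B$ and all $w$ we have $f_{\varepsilon u,w}=\varepsilon f_{u,w}=f_{u,w}$, and so $\varepsilon u=u$. Thus
\[
A\otimes\R\subset(1-\varepsilon)(e\cA\otimes\R),\qquad B\otimes\R\subset\varepsilon(eE\otimes\R).
\]
Since $R$ is simple, every nonzero finitely generated $R$-module $M$ is a sum of copies of one simple module. Hence the ratio $\vartheta=\dim_\R\varepsilon(M\otimes\R)/\dim_\Q M$ does not depend on $M$. Taking $M=e\cA$ and $M=eE$, we see that the two quotients in the proposition are at most $1-\vartheta$ and $\vartheta$, respectively.
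\end{proof}

We can now finish the proof. Let $0<\eta<b$, and choose $m$ and $O$ as in Lemma~\ref{orbit}. By Lemma~\ref{orth}, the subspace $e\cH_{K_m}$ of $e\cA\otimes\Qb_p$ lies in the left kernel of \eqref{pairing}. So the rank of this pairing is at most $(d-b+\eta)\dim R$. On the other hand, Theorem~\ref{WM}, Proposition~\ref{noblock} and Lemma~\ref{dims} show that the rank is at least $\frac{d\tau}{d+\tau}\dim R$. Letting $\eta$ tend to zero, we get $d-b\ge d\tau/(d+\tau)$, that is,
\[
\sum_{v\in V}\frac1{[K_v:k_v]}=\tau\le\frac{d^2}{b}-d .
\]
Each term on the left is at least $1/[K:k]$, and $K$ does not depend on $V$. So $\#V$ is bounded, and only finitely many places have finite local degree in $L$. We take $V$ to be the set of all of them and use $[K_v:k_v]\le[L_v:k_v]$. This proves Theorem~\ref{basic}.\qed

\section{Proof of Theorems~\ref{stable} and \ref{finite}}\label{proofsec}

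We return to the setting of the introduction, with $p$ odd. Theorem~\ref{finite} is the case $j=0$ of the following result, which also shows that a small number of relations cannot kill many Frobenius elements.

\begin{proposition}\label{relations}
Let $0\le j<d-c$, and let $L\subset k_S^T(p)$ be the fixed field of the closed normal subgroup generated by $j$ elements of $G_S^T(k)(p)$. Then only finitely many primes have finite local degree in $L$, and the sum over the nonarchimedean primes outside $T$ satisfies
\[
\sum_{\q\notin T}\frac1{[L_\q:k_\q]}\le j+\frac{(c+j)^2}{d-c-j}\,.
\]
\end{proposition}

\begin{proof}
Let $K|k$ be a finite Galois subextension of $L|k$. Then $K_S^T(p)=k_S^T(p)$. The archimedean places and the primes in $T$ split completely in $K$, so the $T$-units of $K$ have rank $c[K:k]-1$. The local units at the primes of $K$ above $S\cap S_p$ have total $\Z_p$-rank $d[K:k]$. By class field theory,
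\[
\dim\Hom\big(G(k_S^T(p)|K),\Q_p\big)\ge(d-c)[K:k].
\]
As a closed normal subgroup of $G(k_S^T(p)|K)$, the group $G(k_S^T(p)|L)$ is generated by $j[K:k]$ elements. Hence \eqref{growth} holds with $b=d-c-j$. We apply Theorem~\ref{basic} with $\Sigma=S\cap S_p$. The archimedean places and the primes in $T$ contribute $c$ to the sum there, and
\[
\frac{d^2}{d-c-j}-d-c=j+\frac{(c+j)^2}{d-c-j}\,.\qedhere
\]
\end{proof}

Next we recall what we need from \cite{Sch}. In these statements $S$ and $T$ are arbitrary disjoint finite sets of primes. We write $h^i(S,T)=\dim H^i_\et(X\sm S,T,\F_p)$, and
\[
V_S^T=\{a\in k^\times\mid a\in k_\p^{\times p}\text{ for }\p\in S,\ \ p\mid v_\p(a)\text{ for }\p\notin T\}/k^{\times p}.
\]
Let $\delta$ be $1$ if $\mu_p\subset k$ and $0$ otherwise, and define $\delta_\p$ in the same way for $k_\p$.

\medskip
\begin{compactitem}
\item[(S1)] (\cite{Sch}, 2.1, 3.3, 3.6.) The group $G_S^T(k)(p)$ has generator rank $h^1(S,T)$ and relation rank at most $h^2(S,T)$. We have
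\[
h^1(S,T)=1+\sum_{\p\in S}\delta_\p-\delta+\dim V_S^T+d-c .
\]
If $S\neq\varnothing$, then $h^i(S,T)=0$ for $i\ge3$, and $1-h^1(S,T)+h^2(S,T)=c-d$.\smallskip
\item[(S2)] (\cite{Sch}, 4.4.) There is a finite set $S_1$ of primes of norm $\equiv1\bmod p$, avoiding $T$ and any given set of density zero, with $V_{S_1}^T=0$.\smallskip
\item[(S3)] (\cite{Sch}, 1.1.) There is a finite set $S_2$, avoiding $S\cup T$ and any given set of density zero, such that $(X\sm(S\cup S_2),T)$ has the $K(\pi,1)$-property for $p$ and $k_{S\cup S_2}^T(p)_\p=k_\p(p)$ for all $\p\in S\cup S_2$.\smallskip
\item[(S4)] (\cite{Sch}, 8.1.) Suppose that $(X\sm S,T)$ has the $K(\pi,1)$-property for $p$. Let $S'\supset S$ be finite and disjoint from $T$, and suppose that no prime of $S'\sm S$ splits completely in $L=k_S^T(p)$. Then $(X\sm S',T)$ has the $K(\pi,1)$-property for $p$, we have $k_{S'}^T(p)_\p=k_\p(p)$ for $\p\in S'\sm S$, and $G(k_{S'}^T(p)|L)$ is the free pro-$p$ product of the groups $G(k_\p(p)|L_\p)$ for $\p\in(S'\sm S)(L)$.
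\end{compactitem}

\begin{proof}[Proof of Theorem~\ref{stable}]
Let $Z$ be the set of primes outside $S\cup T$ which split completely in $k_S^T(p)$. It is finite by Theorem~\ref{finite}. By (S2) there is a finite set $S_1$ of primes of norm $\equiv1\bmod p$, disjoint from $S\cup T\cup Z\cup\M$, with $V_{S_1}^{T\cup Z}=0$. We may take $S_1$ nonempty. For $\q\in Z$, the subgroups $V_{S_1}^T$ and $V_{S_1}^{T\cup\{\q\}}$ of $V_{S_1}^{T\cup Z}$ vanish as well. So (S1) gives
\[
h^1(S_1,T\cup\{\q\})=h^1(S_1,T)-1,
\]
and $\q$ does not split completely in $k_{S_1}^T(p)$.

Now apply (S3) to $S\cup S_1$, $T$ and $\M$, obtaining a set $S_2$. Put $S_0=S_1\cup S_2$. No prime outside $S\cup S_0\cup T$ splits completely in $k_{S\cup S_0}^T(p)$, because this field contains both $k_S^T(p)$ and $k_{S_1}^T(p)$.

Let $S'$ and $L$ be as in the theorem. By (S4), the curve $(X\sm S',T)$ has the $K(\pi,1)$-property for $p$. By (S3) and (S4), $L_\p=k_\p(p)$ for all $\p\in S'$. Since $h^3(S',T)=0$, the group $G(L|k)$ has cohomological dimension at most $2$. For $\p\in S_1$ it contains $G(k_\p(p)|k_\p)$, which has cohomological dimension $2$ because $\mu_p\subset k_\p$ (see \cite{NSW}, VII \S5). This proves (i).

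In particular, $G(L|k)$ is torsion-free. The decomposition group of a prime $\p\notin S'\cup T$ is a nontrivial quotient of $G(k_\p^\nr(p)|k_\p)\cong\Z_p$, and so it is all of $\Z_p$. This proves (ii). Finally, (iii) follows from (ii) and from (S4) applied to $S'\subset S''$.
\end{proof}

\begin{remark}
The hypothesis $d>c$ was used only to know that $Z$ is finite. For this it is enough that some subfield $k_0\subset k$ satisfies the hypothesis with respect to sets $S^0$ and $T^0$, where all primes of $k$ above $S^0$ lie in $S$ and all primes of $T$ lie above $T^0$. Indeed, $(k_0)_{S^0}^{T^0}(p)\subset k_S^T(p)$, so a prime below $Z$ has finite local degree in the smaller field. Theorem~\ref{stable} therefore also covers some curves of positive Euler characteristic.
\end{remark}

\begin{corollary}\label{freeprod}
Let $S$ and $T$ be disjoint finite sets of primes, and let $P=S_p\sm(S\cup T)$. Assume that $\sum_{\p\in P}[k_\p:\Q_p]>r+\#S+\#T$. Then there is a finite set $S_0\supset P$, disjoint from $S\cup T$, such that for every finite $S_0'\supset S_0$ disjoint from $S\cup T$ the natural map
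\[
\freeprod_{\p\in S(k_{S_0'}^{S\cup T}(p))}G(k_\p(p)|k_\p)\lang G\big(k_{S\cup S_0'}^T(p)|k_{S_0'}^{S\cup T}(p)\big)
\]
is an isomorphism.
\end{corollary}

\begin{proof}
By \cite{Sch}, 7.1, the map is an isomorphism whenever $(X\sm S_0',S\cup T)$ has the $K(\pi,1)$-property for $p$. So it suffices to apply Theorem~\ref{stable} to the curve $(X\sm P,S\cup T)$.
\end{proof}

\section{Counterexamples}

We first show that Theorem~\ref{finite} does not extend to Euler characteristic zero. The example uses the classical splitting of inert primes in anticyclotomic extensions.

\begin{example}\label{exzero}
Let $k=\Q(i)$, $p=3$, $S=\{(3)\}$ and $T=\{(7)\}$. Then $d=c=2$. The group $V_\varnothing^T$ is generated by $7$. Since $7\not\equiv\pm1\bmod9$, the number $7$ is not a cube in $\Q_3$, and hence not in the quadratic extension $\Q_3(i)$. So $V_S^T=0$. As $\mu_3\not\subset\Q_3(i)$, (S1) gives $h^1(S,T)=1$. Thus $G_S^T(k)(3)$ is procyclic.

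Let $k_\infty$ be the anticyclotomic $\Z_3$-extension of $k$, and let $q\neq3$ be a prime number with $q\equiv3\bmod4$. In the pro-dihedral group $G(k_\infty|\Q)$, a Frobenius element of $q$ lies outside $G(k_\infty|k)$ and so has order~$2$. Hence the prime $(q)$ of $k$ splits completely in $k_\infty$. Taking $q=7$ shows that $k_\infty\subset k_S^T(3)$, and equality holds because the Galois group is procyclic. So infinitely many primes split completely in the infinite extension $k_S^T(3)|k$.
\end{example}

The next example is tame.

\begin{example}\label{extame}
Let $k=\Q(i)$ and let $p$ be any odd prime number. Choose $n\ge6$ prime numbers which are $\equiv3\bmod4$ and $\equiv1\bmod p$, and let $S$ be the set of the $n$ primes of $k$ above them. Let $T=\{\ft\}$, where $\ft\nmid p$ is a prime which differs from its complex conjugate $\bar\ft$.

By (S1), $h^1(S,T)\ge n-1\ge5$ and $h^2(S,T)=h^1(S,T)+1$. So $h^2(S,T)<h^1(S,T)^2/4$, and $k_S^T(p)|k$ is infinite by the theorem of Golod and Shafarevich.

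Again by (S1), $h^1(S,\varnothing)=n$. Hence the maximal elementary abelian subextension of $k_S^\varnothing(p)|k$ is generated by the $n$ cyclic extensions of $\Q$ of degree $p$ whose conductors are the chosen primes. Complex conjugation therefore acts trivially on the Frattini quotient of $G_S^\varnothing(k)(p)$. Its order is prime to $p$, so it acts trivially on the whole group. Consequently $\ft$ and $\bar\ft$ have the same Frobenius class, and $\bar\ft\notin T$ splits completely in $k_S^T(p)$.
\end{example}

Finally, we explain why the cup product does not appear in Theorem~\ref{stable}.

\begin{proposition}\label{cup}
Let $S\neq\varnothing$ and $T$ be disjoint finite sets of primes. There is a set of primes $\q$ of positive density with the following property: for $S'=S\cup\{\q\}$, the cup product
\[
H^1_\et(X\sm S',T,\F_p)\otimes H^1_\et(X\sm S',T,\F_p)\lang H^2_\et(X\sm S',T,\F_p)
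\]
is not surjective.
\end{proposition}

\begin{proof}
Let $\q\notin S\cup T\cup S_p$ split completely in $k(\mu_p)$ and in the maximal elementary abelian subextension of $k_S^T(p)|k$. These primes have positive density. We omit the coefficients $\F_p$.

The subspace $H^1_\et(X\sm S,T)$ has codimension at most one in $H^1_\et(X\sm S',T)$, and it restricts to zero in $H^1(k_\q)$. So the image of $H^1_\et(X\sm S',T)$ in $H^1(k_\q)$ has dimension at most one. Since $p$ is odd, all cup products restrict to zero in $H^2(k_\q)\cong\F_p$. On the other hand, the excision sequence (\cite{Sch}, \S3)
\[
H^2_\et(X\sm S',T)\lang H^2(k_\q)\lang H^3_\et(X\sm S,T)=0
\]
shows that the restriction to $H^2(k_\q)$ is surjective.
\end{proof}

\end{document}
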